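# CLASSICAL POLARIZABILITY OF A DISORDERED TWO-DIMENSIONAL ELECTRON SYSTEM AT ARBITRARY INTERACTION STRENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground-state polarizability of a large disordered two-dimensional lattice of electrons with Coulomb repulsion equals that of a classical conductor of the same shape, including the numerical coefficient. This holds for every interaction strength, hopping and filling, and at any fixed voltage however small, provided the site energies can take all real values. Arbitrarily weak Gaussian disorder suffices, and the limit is self-averaging. For bounded disorder the relative deviation is at most inversely proportional to the voltage. We discuss the consequences for the suppression of the polarizability predicted in strongly interacting quantum dots.

PACS numbers: 71.27.+a, 71.55.Jv, 73.21.La

How closely a small conductor obeys classical electrostatics is an old question. Gor'kov and Eliashberg [1] obtained from level statistics a polarizability far above the classical value $\alpha\propto L^3$, where $L$ is the size of the sample. Strässler, Rice and Wyder [2] traced the excess to the omission of screening. Once screening is included in the random phase approximation (RPA) the classical value is recovered, and the small quantum corrections to it have been worked out in detail [3–5]. These calculations require weak interactions.

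For strong interactions the evidence is divided. Berkovits [6] diagonalized a $4\times4$ lattice and found that the RPA fails when the density develops crystalline correlations. He concluded that $\alpha$ then falls far below its classical value. Studies of localized electrons [7] suggest instead that metallic screening can survive in equilibrium. In particular, simulations of classical Coulomb glass islands give a nearly metallic mean inverse capacitance [8], and in mean-field theory the equilibrium compressibility is insensitive to the Coulomb gap [9]. We know of no proof of either behavior for a disordered quantum ground state at general coupling. In this paper we prove that, under a condition on the tails of the disorder, a large sample has exactly the classical polarizability at every coupling.

We consider spinless electrons on $\Lambda=L\Omega\cap\mathbb Z^2$, where $\Omega$ is a bounded open convex set in the plane. The Hamiltonian is the Coulomb model of Ref. [6] in a planar geometry,

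$$H(f)=-V\sum_{\{k,l\}}(a_k^\dagger a_l+{\rm h.c.})+\sum_k\epsilon_kn_k+\sum_kf(k/L)\,q_k+\frac U2\sum_{k\ne l}\frac{q_kq_l}{|k-l|}.\tag{1}$$

Here $\{k,l\}$ are nearest neighbors, $n_k=a_k^\dagger a_k$ and $q_k=n_k-K$. The parameters $0<K<1$, $U>0$ and $V\ge0$ are arbitrary, and the external potential $f$ is of class $C^2$. The energies $\epsilon_k$, $k\in\mathbb Z^2$, are independent and identically distributed, with all exponential moments finite. We call the disorder *full* if every open interval of energies has positive probability. A Gaussian of any width is full, and so is a box distribution convolved with an arbitrarily narrow Gaussian.

Let $\mathcal E(f)$ be the lowest energy over all particle numbers, and $\mathcal E_N(f)$ the lowest energy at a fixed $N=K|\Lambda|+O(1)$. Ground states are taken with definite particle number, and any measurable choice among degenerate ones is allowed. Quantum expectations are written $\langle\cdot\rangle$ and disorder averages $\mathbb E$. A field $E$ corresponds to $f=tx_1$, where $t=EL$ measures the voltage across the sample. As in Ref. [6], the polarizability is a difference quotient at fixed $N$:

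$$\alpha=-\frac{d(E)-d(0)}{E},\qquad d(E)=\sum_kk_1\langle q_k\rangle .\tag{2}$$

To describe the classical conductor, put $G(x)=1/|x|$, $\mathcal D(s)=\int s\,(G*s)$, and

$$\mathcal A(f)=\sup_{s\in C_c^\infty(\Omega)}\Big[-2\int fs-U\mathcal D(s)\Big],\qquad \alpha_{\rm cl}=\min_\mu\mathcal A(x_1+\mu).\tag{3}$$

The supremum is attained, in the completion with respect to $\mathcal D$, at the classical induced charge $s_f$. It satisfies $UG*s_f=-f$ on $\Omega$, and the bilinear form of $\mathcal A$ is $-s_f(\varphi)$, where $s_f(\varphi)=\int\varphi s_f$. The potential $G*s_f$ solves an exterior Dirichlet problem. It is bounded, and by Wiener's criterion it is continuous on $\mathbb R^3$ [10]. For the unit disk $\alpha_{\rm cl}=4/(3\pi U)$.

Our main result is that *for full disorder and every $t\neq0$,*

$$\lim_{L\to\infty}\mathbb E\,\big|\alpha/L^3-\alpha_{\rm cl}\big|=0 .\tag{4}$$

It follows from a statement about the entire induced charge. In the ground state with energy $\mathcal E(f)$, let $\sigma^f(\varphi)=L^{-1}\sum_k\langle q_k\rangle\varphi(k/L)$. *For full disorder and all $f,\varphi\in C^2$,*

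$$\lim_{L\to\infty}\mathbb E\,\big|\sigma^f(\varphi)-\sigma^0(\varphi)-s_f(\varphi)\big|=0 .\tag{5}$$

Constant $f$ and $\varphi$ give the classical capacitance. Finally, *if the disorder is not required to be full, so that the box distribution of Ref. [6] is included, there is a $C$ independent of $t$ such that*

$$\limsup_{L\to\infty}\mathbb E\,\big|\alpha/L^3-\alpha_{\rm cl}\big|\le C/|t| .\tag{6}$$

The proof is variational. We first bound the electrostatic potential. We then find rare regions that accept or release an electron at almost no cost, which shows that the response is at least classical. Exchanging parts of two samples shows that it is no larger. Below, $C$ and $c$ are positive constants that may depend on the model and on $f$, but not on $L$ or on the length $R$ introduced shortly. The size $L$ is taken large after all other parameters are fixed.

Two elementary inequalities will be needed. Write $H'=H(f)-\mathcal E(f)\ge0$ and

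$$\phi_k=\epsilon_k+f(k/L)+U\sum_{l\ne k}\frac{q_l}{|k-l|}.$$

In any state we may measure $n_k$ and empty the site. This changes the diagonal energy by $-\langle n_k\phi_k\rangle$ and erases the hopping energy of at most four bonds. The resulting energy is at least $\mathcal E(f)$. Filling the site is similar, so that as operators

$$n_k\phi_k\le H'+4V,\qquad -(1-n_k)\phi_k\le H'+4V.\tag{7}$$

Next, let $n$ denote a configuration, and $n^b$ the same configuration with the occupations on bond $b$ exchanged. For real functions $F_y(n)$ we have the usual localization estimate

$$\Big\|\sum_y\big(F_yH'F_y-\tfrac12\{F_y^2,H'\}\big)\Big\|\le\frac V2\max_n\sum_{b,y}|F_y(n)-F_y(n^b)|^2 .\tag{8}$$

Indeed, the operator on the left connects only $n$ and $n^b$, and the right side bounds its absolute row sums.

We begin with the bound on the potential. It rests on the maximum principle, which has been used for classical Coulomb gases in Refs. [11,12]. Fix $j\in\Lambda$. Let $Q$ be either empty, in which case we set $R=1$, or a square of sites $j+[-R,R]^2$ contained in $\Lambda$. Spread each charge $q_k$ uniformly over its unit cell, and let $D$ be the union of the cells of $\Lambda\setminus Q$. Let $u$ and $u_Q$ be the potentials in $\mathbb R^3$ of the charges outside and inside $Q$. Spreading changes the kernel by $O(|k-l|^{-3})$, so

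$$\phi_k=\epsilon_k+U[u(k)+u_Q(k)]+O(1).$$

Define $p_k=e^{|\epsilon_k|/2U}(1+|k-j|/R)^{-3}$ and $I=\sum_{k\in\Lambda\setminus Q}p_k$. We shall construct a function $X(n)\geq0$ such that

$$\sup_{|x-j|\le2R}|u(x)|\le X+C,\qquad \sum_b|X(n)-X(n^b)|^2\le C,\tag{9}$$

$$cX\le H'+C\big[1+\ln(1+I)+\max|u_Q|\big].\tag{10}$$

Put $\kappa=\frac12\min(K,1-K)$. On $D$ introduce the auxiliary density $w(y)=B/(BR/\kappa+|y-j|)\le\kappa$, with potential $\Theta=G*w$. Using $w\le B/|y-j|$ and splitting the integral at $|y-j|=2|x-j|$, we get

$$\Theta(j)-\Theta(x)=\int_{|y-j|<2|x-j|}\frac{w(y)}{|y-j|}\,d^2y+O(B).$$

By convexity, each circle about $j$ with radius between $CR$ and $cL$ meets $D$ in an arc of angle at least some $\theta>0$, independent of $j$. Choosing $B=6/\theta$ gives

$$\Theta(j)-\Theta(k)\ge6\ln(1+|k-j|/R)-C\quad(k\in\Lambda),\qquad \Theta(j)\ge2\ln L.\tag{11}$$

It also gives $\Theta(j)-\Theta(x)\le C$ for $|x-j|\le2R$.

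The function $v=u+\Theta$ is the potential of the planar density $\rho=q+w$ on $D$, and $|\rho|\le2$. Let $M=\sup v$. Second differences of $1/|y|$ are integrable over the plane, so $|v(y+h)+v(y-h)-2v(y)|\le C$ for in-plane $y,h$ with $|h|\le2$. Hence

$$v(y')\ge2v(y)-M-C\qquad(|y'-y|\le2).\tag{12}$$

Define

$$Z=e^{\Theta(j)}+\int_De^v,\qquad X_+=\ln Z-\Theta(j)\ge0,\qquad P(y)=e^{v(y)}/Z.$$

If $M>0$, the maximum principle places the maximum of $v$ in $\overline D$, and Eq. (12) shows that $v\ge M-C$ on a whole cell. Thus $M\le\ln Z+C$ in all cases, and $u(x)\le X_++C$ for $|x-j|\le2R$.

Green's identity gives

$$\int_D\rho\,(e^v-1)=\frac1{4\pi}\int_{\mathbb R^3}e^v|\nabla v|^2\ge0 .$$

Let $n(y)$ be the occupation of the cell containing $y$. Since $\rho\le n-K/2$, Eq. (11) yields

$$\gamma\equiv\int_DPn\ \ge\ \frac K2(1-e^{-X_+})-\frac{|D|}Z\ \ge\ \frac K2-Ce^{-X_+}.$$

In particular $\gamma X_+\ge KX_+/2-C$. For $y$ in the cell of $k$, Eqs. (11) and (12) give

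$$\phi_k\ge UX_++2U\ln[P(y)/p_k]-U\max|u_Q|-C.$$

By Jensen's inequality, $\int_DPn\ln(P/p)\ge\gamma\ln(\gamma/I)\ge-1-\ln(1+I)$. Therefore

$$\int_DPn\phi\ \ge\ cX_+-C\big[1+\ln(1+I)+\max|u_Q|\big].\tag{13}$$

To bound the left side, take $F_y=\sqrt{P(y)}$ for $y\in D$, together with one more function $F_*=e^{-X_+/2}$. Their squares integrate and sum to one. An exchange on bond $b$ changes $v(y)$ by an amount $\Delta_b(y)=O((1+|y-b|)^{-2})$. The exceptions are bonds crossing the four sides of $Q$, for which the exponent is $-1$. In total $\sum_b\Delta_b(y)^2\le C$.

Both $\sum_y|F_y(n)-F_y(n^b)|^2$ and $|X_+(n)-X_+(n^b)|^2$ are at most $C\int P\Delta_b^2$, so their sums over $b$ are bounded. Multiplying Eq. (7) on both sides by $F_y$, integrating, and using Eq. (8), we obtain $\int_DPn\phi\le H'+C$. With Eq. (13) this proves Eq. (10) for $X_+$. Interchanging electrons and holes gives a function $X_-$ that bounds $-u$. The sum $X=X_++X_-$ satisfies Eqs. (9) and (10).

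Now take $Q$ empty, and let $\Psi$ be a ground state. Equations (8) and (9) give $\langle XH'X\rangle\le C$. Evaluating Eq. (10) in the vector $X\Psi$ then gives $\langle X^3\rangle\le C[1+\ln(1+I)]^3$, and $\mathbb EI\le C$. The function $\mathbb E\langle|u(x)|^3\rangle$ is thus bounded on $\overline D$. It is subharmonic elsewhere and vanishes at infinity, so

$$\mathbb E\langle|u(x)|^3\rangle\le C\quad(x\in\mathbb R^3),\qquad \mathbb E\langle|\phi_k|^3\rangle\le C.\tag{14}$$

A test function $\varphi$ on a fixed disk containing $\overline\Omega$ can be extended to a compactly supported function on $\mathbb R^3$. Integrating Poisson's equation against this extension gives, for every configuration,

$$\Big|\frac1L\sum_kq_k\varphi(k/L)\Big|\le Y\,\|\varphi\|_{C^2},\qquad\mathbb E\langle Y^3\rangle\le C.\tag{15}$$

Here $Y$ is a constant times one plus the average of $|u|$ over a ball of radius $CL$.

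We turn to the rare regions, and assume full disorder. That rare regions can close a charge gap is familiar from disordered bosons [13]. The difficulty here is that the long-range potential in such a region is unknown and depends on the state of the whole sample. We therefore use a ladder of levels that covers the likely values of this potential.

Let $R=r^4$, with $r$ a large integer. On $Q=j+[-R,R]^2$ define the pattern

$$n_k^0=\lfloor(k_1-j_1+1)K\rfloor-\lfloor(k_1-j_1)K\rfloor .$$

The partial sums of $n^0-K$ along each row are bounded by one. Summation by parts shows that a row at distance $z$ contributes $O(1/(1+z))$ to the potential. The potential of the whole pattern is therefore $O(\ln R)$. The ladder consists of the sites $l_a=j+(ar,0)$ with $|a|\le r$. Put $\psi_a^0=\sum_{k\in Q\setminus\{l_a\}}(n_k^0-K)/|k-l_a|$. We call $j$ a *probe* if the following hold:

(i) Off the ladder, each $k\in Q$ has $\epsilon_k>R^6$ if $n_k^0=0$, and $\epsilon_k<-R^6$ if $n_k^0=1$.

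(ii) On the ladder, $|\epsilon_{l_a}+U\psi_a^0-ar^{-1/2}|<r^{-1/2}$.

(iii) Outside the square, $\sum_{k\in\mathbb Z^2\setminus Q}p_k\le R^3$.

The sum in (iii) has mean $O(R^2)$ and is independent of (i) and (ii). Probes therefore have a density $\nu=\nu(R)>0$. Conditions (i) and (iii) keep distinct probes more than $10R$ apart. By the multiparameter ergodic theorem, almost surely,

$$\frac1{\nu L^2}\sum_{j\ {\rm probe}}\delta_{j/L}\ \longrightarrow\ d^2x\quad\text{weakly}.\tag{16}$$

Consider a probe with $Q\subset\Lambda$, in any ground state. The trivial estimate $|u_Q|\le CR$ in Eq. (10) gives $\langle|\phi_k-\epsilon_k|\rangle\le CR$ on $Q$. By Eq. (7) and (i), the sites of $Q$ off the ladder are almost frozen:

$$\langle|n_k-n_k^0|\rangle\le CR^{-5}.\tag{17}$$

The number $\beta$ of these sites that deviate from the pattern thus has $\langle\beta\rangle\le CR^{-3}$. We now have the better estimate $|u_Q|\le C(\ln R+\beta)$, and Eq. (10) gives $\langle X\rangle\le C\ln R$.

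Since $u$ is harmonic in $|x-j|<R$, its gradient along the ladder is at most $C(X+1)/R$. The ladder has length $2r^2$, and its sites shift one another's energies by $O(r^{-1}\ln r)$. Condition (ii) therefore implies

$$\phi_{l_a}=ar^{-1/2}+f(j/L)+Uu(j)+e_a,\qquad\big\langle\max_a|e_a|\big\rangle\le Cr^{-1/2}.\tag{18}$$

Apply Eq. (7) at the two ends of the ladder. Except with probability $O(r^{-1/2}\ln R)$, the lowest site $l_{-r}$ is occupied and the highest site $l_r$ is empty. In that case some occupied $l_a$ is followed by an empty $l_{a+1}$.

We define two operations $T^\pm$. Both measure all the ladder occupations and select the least such $a$. Then $T^+$ fills $l_{a+1}$, while $T^-$ empties $l_a$. If there is no such $a$, the occupations are left as measured.

Either operation erases the hopping energy on the bonds touching the ladder, and on no others. Each of these bonds ends on a frozen site $k$, and $|\langle a_k^\dagger a_l\rangle|\le\min(\langle n_k\rangle,\langle1-n_k\rangle)^{1/2}$. By Eq. (17) the kinetic cost is $O(rR^{-5/2})$. The diagonal costs are $\phi_{l_{a+1}}$ and $-\phi_{l_a}$, so by Eq. (18) the two total costs add up to at most $Cr^{-1/2}$. Each is nonnegative, because we started in a ground state.

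We conclude that, with $\eta=Cr^{-1/2}\ln R$, *each operation $T^\pm$ costs at most $\eta$, and changes the charge by $\pm1$ with probability at least $1-\eta$.* Note that $\eta\to0$ as $R\to\infty$.

The probes allow us to insert any charge profile $s\in C_c^\infty(\Omega)$. Independently at each probe, apply $T^{{\rm sgn}\,s(j/L)}$ with probability $|s(j/L)|/(\nu L)$. The energy change is the sum of the individual costs and the mutual Coulomb energy of the inserted charges. By Eq. (16) it is at most

$$L\big[\tfrac U2\mathcal D(s)+O(\eta)+o(1)\big].\tag{19}$$

The singularity of $G$ is harmless here, since pairs closer than $\delta L$ contribute $O(\delta L/\nu^2)$. The same procedure changes $\sigma^f(\varphi)$ by $\int s\varphi+O(\eta)+o(1)$.

Use the resulting state as a trial state for $H(f+\varphi)$. Let $L\to\infty$, then $R\to\infty$, and then optimize over $s$. For the quantity

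$$\mathcal R(f,\varphi)=\sigma^f(\varphi)-\frac{\mathcal E(f+\varphi)-\mathcal E(f)}L\ \ge0$$

we obtain

$$\liminf_{L\to\infty}\mathcal R(f,\varphi)\ge\tfrac12\mathcal A(\varphi)\quad\text{almost surely}.\tag{20}$$

This already excludes any suppression below the classical response.

For the opposite bound we must show that the electrons leave no macroscopic potential difference unscreened. The physical idea is due to Jamei, Kivelson and Spivak [14]: in two dimensions, charge transfer across an interface gains a logarithmically divergent energy per unit length. A rigorous argument of this type for Ising models is given in Ref. [15]. We control the cost of the interface by averaging over its position, in the spirit of Ref. [16].

Take two independent samples, in their ground states for potentials $f_1$ and $f_2$. Put $f=f_1-f_2$ and $\delta_k=q_k^{(1)}-q_k^{(2)}$, and let $\langle\cdot\rangle$ refer to the product state. Choose $\Gamma$ with $\overline\Omega\subset\{|x|<\Gamma\}$. Let $S=\{x:x\cdot e<\tau\}$ be a random half-plane, with $e$ uniform on the unit circle and $\tau$ uniform on $[-\Gamma,\Gamma]$. For $x,y\in\Omega$,

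$${\rm Prob}(x\in S)=\frac12,\qquad{\rm Prob}(x\in S,\ y\notin S)=\frac{|x-y|}{2\pi\Gamma}.\tag{21}$$

We form two hybrids. The first takes its site energies and reduced state from sample 1 on $LS$ and from sample 2 on the complement, and is placed in the potential $f_1$. The second takes the remaining two pieces and is placed in $f_2$. The reduced states commute with the particle number, so their fermionic products are well defined. For each $S$, both hybrids have the original disorder distribution. Hence the mean excess of their total energy over $\mathcal E(f_1)+\mathcal E(f_2)$ is nonnegative. This remains true if we insert charges.

Before any insertion, the excess has three parts. The cut bonds contribute $O(L)$. The external potentials contribute $-\sum_{k\notin LS}f(k/L)\langle\delta_k\rangle$, whose mean is $O(L)$ by Eqs. (15) and (21). The Coulomb part is

$$-U\sum_{k\in LS,\ l\notin LS}\frac{\langle\delta_k\delta_l\rangle}{|k-l|}.$$

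On averaging over $S$, Eq. (21) cancels the denominator and leaves

$$-\frac U{2\pi\Gamma L}\Big\langle\Big(\sum_k\delta_k\Big)^2-\sum_k\delta_k^2\Big\rangle\le CL .$$

The mean excess is therefore at most $C_0L$, for a constant $C_0$.

Now insert into the first hybrid the profile

$$s(x)=g(x)\,\zeta_\lambda(x\cdot e-\tau),\qquad\zeta_\lambda(\xi)=\lambda^{-1}\zeta(\xi/\lambda).$$

Here $g\in C_c^\infty(\Omega)$ and $\lambda$ is small. The function $\zeta$ is smooth, odd and compactly supported, vanishes near zero, is nonnegative for $\xi>0$, and has $\int_0^\infty\zeta=1$. We use the probes of sample 1 in $LS$ and those of sample 2 outside, and operate on them before cutting. The probes used are at a distance of order $L$ from the cut.

Compared with its original sample, an electron added at a site $l$ of the hybrid has the extra energy

$$-U\sum_{k\notin LS}\frac{\delta_k}{|k-l|}\quad(l\in LS),\qquad f(l/L)+U\sum_{k\in LS}\frac{\delta_k}{|k-l|}\quad(l\notin LS).$$

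For a removed electron the signs are reversed. We weight these energies by the signed probability $s(j/L)/(\nu L)$ and average over $S$, keeping the probe $j=Lx$ fixed. The point $k/L$ lies across the cut precisely when the distance from $x$ to the cut is smaller than the projection of $k/L-x$ toward it. Define

$$\chi_\lambda(x)=\int\frac{de}{2\pi}\int_0^{|x\cdot e|}\zeta_\lambda(\xi)\,d\xi,\qquad G_\lambda(x)=\frac{\chi_\lambda(x)}{|x|}.$$

A successful operation at a probe of either sample then contributes

$$\frac{g(x)}{2\Gamma\nu L}\,\frac U2\sum_k\frac{\delta_k\,\chi_\lambda(x-k/L)}{|k-l|},\tag{22}$$

where $l$ is the ladder site involved. A probe of sample 2 contributes in addition $g(x)f(l/L)/(2\Gamma\nu L)$.

The function $\chi_\lambda$ is smooth and vanishes near the origin, so Eq. (15) applies to the sum in Eq. (22). Let $Y$ now be the sum of the variables in Eq. (15) for the two samples. At fixed $\lambda$, the sum in Eq. (22) is $O(Y)$, and replacing $l$ by $j$ changes it by $O(YR/L)$. After this replacement it is Lipschitz in $x$, with constant $O(Y)$. By the Schwarz inequality, including the failed operations changes its expectation by $O(\eta^{1/2}\langle Y^2\rangle^{1/2})$.

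We may thus use Eq. (16) to sum over the probes. The mean extra energy is

$$\frac L{2\Gamma}\int g\,\big[f+UG_\lambda*\mathbb E(\sigma^{f_1}-\sigma^{f_2})\big]+L\,[O(\eta^{1/2})+o(1)].\tag{23}$$

The remaining cost of the insertion is bounded by Eq. (19). Plancherel's formula in $\tau$ gives

$$\int d\tau\,\mathcal D(s)=\int\frac{d\omega}{2\pi}|\hat\zeta(\lambda\omega)|^2\int\frac{d^2p}{2\pi}\frac{|\hat g(p)|^2}{|p+\omega e|}\le C_gJ,\qquad J=\int|\hat\zeta(\omega)|^2\frac{d\omega}{|\omega|}.$$

The number $J$ does not depend on $\lambda$, and it can be made arbitrarily small. To see this, replace $\zeta$ by $m^{-1}\sum_{i=1}^m2^i\zeta(2^i\xi)$. Since $|\hat\zeta(\omega)|\le C\min(|\omega|,|\omega|^{-1})$, the sum $\sum_i|\hat\zeta(2^{-i}\omega)|$ is bounded, and the new value of $J$ is $O(1/m)$.

By Eq. (15), every sequence of sizes has a subsequence along which $\mathbb E(\sigma^{f_1}-\sigma^{f_2})$ converges to a continuous functional $\bar\sigma$ on $C^2$. Letting $L\to\infty$ along it, and then $R\to\infty$, we obtain

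$$0\le C_0+\frac1{2\Gamma}\int g\,(f+UG_\lambda*\bar\sigma)+C_gJ .$$

As $\lambda\to0$ we have $G_\lambda\to G$ locally in $L^1$, and hence $G_\lambda*g\to G*g$ locally in $C^2$. Take this limit and then let $J\to0$. The constant $C_0$ does not depend on $g$, which may be multiplied by any real number. It follows that

$$UG*\bar\sigma=-f\quad\text{on }\Omega.\tag{24}$$

By Eq. (14), $G*\bar\sigma$ is bounded on $\mathbb R^3$. In each half-space it is the Poisson integral of its values on the plane, so it attains the values (24) continuously on $\Omega$. The difference $G*(\bar\sigma-s_f)$ is thus bounded, is harmonic off $\overline\Omega$, and vanishes on $\Omega$ and at infinity. The rest of the boundary is the curve $\partial\Omega$, which has finite length and hence zero Newtonian capacity. A bounded harmonic function that vanishes at infinity, and on the boundary outside a set of zero capacity, is zero [10]. Therefore $\bar\sigma=s_f$, and the whole sequence converges.

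We can now combine the two bounds. By definition,

$$\mathcal R(f,\varphi)+\mathcal R(f+\varphi,-\varphi)=\sigma^f(\varphi)-\sigma^{f+\varphi}(\varphi),$$

and we have just shown that the mean of the right side tends to $\mathcal A(\varphi)$. Both terms on the left are nonnegative and obey Eq. (20). Each must therefore converge to $\frac12\mathcal A(\varphi)$ in $L^1$. In particular,

$$\frac{\mathcal E(f)-\mathcal E(0)}L=\sigma^0(f)-\frac12\mathcal A(f)+o(1)\quad\text{in }L^1.\tag{25}$$

Substituting Eq. (25) for $f$ and $f+\varphi$ into the definition of $\mathcal R(f,\varphi)$ proves Eq. (5).

It remains to fix the particle number. Suppose that the ground state with energy $\mathcal E(f)$ has $N'$ electrons. Put $m=|N-N'|$ and $\bar\phi=|\Lambda|^{-1}\sum_k\langle|\phi_k|\rangle$. Then

$$0\le\mathcal E_N(f)-\mathcal E(f)\le Cm(1+\bar\phi)+Cm^2/L.\tag{26}$$

For $N'<N$, add electrons one at a time by the map $\varrho\to h^{-1}\sum_ka_k^\dagger\varrho\,a_k$ on density matrices, where $h\ge c|\Lambda|$ is the number of empty sites. Each step multiplies the hopping energy by $1-1/h$. The added electrons occupy a uniformly random subset of the empty sites, which gives the terms $Cm\bar\phi$ and $Cm^2/L$. Removing electrons is symmetric.

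We prove Eq. (6) first, without assuming full disorder. Let $\mu_0$ be the minimizer in Eq. (3), and put $f_t=t(x_1+\mu_0)$. Then $s_{f_t}(1)=0$ and $s_{f_t}(x_1)=-t\alpha_{\rm cl}$. Since $G*s_{f_t}$ is uniformly continuous, a slight contraction and smoothing of $s_{f_t}$ gives an $s\in C_c^\infty(\Omega)$ with $|G*(s-s_{f_t})|\le1$ everywhere.

Repeat the proof of Eqs. (9)–(15) with $Q$ empty and the density $q$ replaced by $q-s(y/L)/L$. For large $L$ the subtracted density is below $\kappa/2$ in magnitude, which affects only the constants. The new potential $\tilde u$ satisfies $\phi_k=\epsilon_k+U\tilde u(k)+O(1)$, with an error independent of $t$. Consequently $\sigma^{f_t}(\varphi)-s_{f_t}(\varphi)$, $\bar\phi$ and $m/L$ are bounded in $L^3$ by constants independent of $t$, once $L$ is large. By Eq. (26), $[\mathcal E_N(f_t)-\mathcal E(f_t)]/L$ is bounded in $L^{3/2}$ in the same sense.

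Both energies are concave in $t$. The slope of $\mathcal E_N(f_t)$, which is $d(E)/L+O(1)$, lies between its difference quotients on $[t-1,t]$ and $[t,t+1]$. Up to the errors just bounded, these lie between the slopes $L\sigma^{f_{t\pm1}}(x_1+\mu_0)$ of $\mathcal E$ at $t\pm1$. Thus for every $t$, including zero,

$$\limsup_{L\to\infty}\big\|d(E)/L^2+t\alpha_{\rm cl}\big\|_{L^{3/2}}\le C .\tag{27}$$

This proves Eq. (6). It also shows that $\alpha/L^3$ is uniformly integrable at fixed $t$.

For full disorder, define

$$\Phi(t,\mu)=\sigma^0(tx_1+\mu)-\tfrac12\mathcal A(tx_1+\mu).$$

By Eqs. (25) and (5), the ground state in the potential $tx_1+\mu$ has energy $\mathcal E(0)+L\Phi+o(L)$ and charge $L\,\partial_\mu\Phi+o(L)$. The maximizer of $\Phi$ in $\mu$ is bounded in probability, by Eq. (15). With probability as close to one as we wish, it lies within $\delta$ of a point of a fixed finite grid. At that grid point $m\le C\delta L+o(L)$. By Eq. (10), $\bar\phi$ is bounded in probability, uniformly for $\mu$ in a bounded interval.

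At fixed $N$, the constant $\mu$ shifts the energy by only $O(1)$. Applying Eq. (26) and letting $\delta\to0$ therefore gives

$$\frac{\mathcal E_N(tx_1)-\mathcal E(0)}L=\max_\mu\Phi(t,\mu)+o(1)\quad\text{in probability}.$$

The maximum equals $-\frac12\alpha_{\rm cl}t^2$ plus a sample-dependent affine function of $t$. Concavity squeezes the slopes at $t$ and at $0$ between difference quotients over arbitrarily short intervals. Hence $\alpha/L^3\to\alpha_{\rm cl}$ in probability, and uniform integrability completes the proof of Eq. (4).

Thus the classical value obtained in the RPA is exact for large samples at every coupling, whatever correlations the density develops. The reason is that a fixed voltage is screened by moving only $O(L)$ of the $O(L^2)$ electrons. Any positive density of regions that exchange charge freely can supply them, however rigid the rest of the system is.

The result has definite limits. It concerns planar samples with Coulomb interaction, and it takes $L\to\infty$ at fixed voltage. It therefore determines the differential polarizability, level crossings included, averaged over any fixed voltage window. It does not determine the limit $E\to0$ taken first at fixed $L$. For bounded disorder we have proved only Eq. (6), and voltages below the microscopic scale set by $C$ remain open. The probes we use are also extremely rare, so the proof gives no realistic estimate of the size at which Eq. (4) sets in.

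For quantum dots, this means that there is no conflict with the diagonalization results of Ref. [6], and a small strongly interacting dot may well have a reduced polarizability. But a large ratio $U/V$ is not by itself sufficient for such a reduction. With Gaussian disorder of any strength, the reduction disappears at every fixed voltage as the dot is made larger. A reduction that persists at fixed voltage in arbitrarily large samples requires either disorder with restricted support or a failure to reach the ground state.
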